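# The exact range of validity of the Li–Chen central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Chen proved a central limit theorem for their two-sample covariance statistic under eight moments, balanced samples and a trace condition. We show that even fourth moments are unnecessary in high dimensions. Under second moments, we give a necessary and sufficient condition for Wasserstein convergence to the normal law under the null hypothesis and local alternatives. For fixed entry laws and $p\asymp n^\kappa$, we give an explicit necessary and sufficient tail condition for convergence in distribution. The critical tail index is $2+2/(1+\kappa)$. With four moments we determine the asymptotic law for all covariance matrices, alternatives and sample-size ratios.

## 1. Setting and previous results

We observe
$$X_{hi}=\mu_h+\Gamma_hZ_{hi}\in\mathbb R^p,\qquad h=1,2,\quad 1\le i\le n_h .$$
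The matrix $\Gamma_h$ is $p\times m_h$ with columns $\gamma_{hk}$, and $\Sigma_h=\Gamma_h\Gamma_h^\top\neq0$. The coordinates $z_{hik}$ of the $Z_{hi}$ are independent with mean 0 and variance 1. Their laws do not depend on $i$. Everything may vary along a sequence on which $n=\min(n_1,n_2)\to\infty$.

Let $S_h$ be the unbiased sample covariance matrix. Let $A_h$ be the average of $\frac14\{(X_{hi}-X_{hj})^\top(X_{hk}-X_{hl})\}^2$ over distinct $i,j,k,l$. The statistic of Li and Chen [1, (2.1)–(2.3)] is
$$T=A_1+A_2-2\operatorname{tr}(S_1S_2).$$
Their test rejects $\Sigma_1=\Sigma_2$ when $T/\hat\sigma_0$ exceeds a normal quantile, where $\hat\sigma_0=2A_1/n_2+2A_2/n_1$.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Frobenius inner product and norm, $\|\cdot\|_q$ for the $L^q$ norm, and $d_W$ for the Wasserstein-1 distance. Convergence in $d_W$ means weak convergence together with convergence of the first absolute moment. Put
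$$\Delta=\Sigma_1-\Sigma_2,\qquad s=\sum_h\frac{\|\Sigma_h\|^2}{n_h},\qquad \lambda=\sum_h\frac{\|\Sigma_h\|_{\rm op}^2}{n_h},\qquad r=\frac{\max_h\|\Sigma_h\|^2}{\max_h\|\Sigma_h\|_{\rm op}^2}.$$

**Previous results.**

- Li and Chen [1, Theorem 1] prove that $T-\|\Delta\|^2$ is asymptotically normal. They assume eighth moments, $n_1/n_2\to c\in(0,\infty)$, and trace conditions that imply $\lambda=o(s)$. In place of independent coordinates, they require mixed moments to factorize up to order eight.
- Zhang, Wang and Zhu [2] obtain chi-square-mixture approximations for known means, building on Wang and Xu [3]. P. Wang [4] treats the full statistic $T$ with arbitrary spectra and balanced samples. Both [2] and [4] need eighth moments.
- Xu, Zhang and Wu [5, §5] treat a one-sample analogue and note that $4+\delta$ moments suffice for their approach.
- Dörnemann [6] proves the Li–Chen theorem for elliptical data, a different model, under high moment conditions.
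- Below four moments, results are known for other statistics of data with i.i.d. coordinates. The Frobenius norm of the sample covariance matrix has a stable limit [7]. Statistics of the self-normalized sample correlation matrix have phase transitions in the tail index [8–10]. In particular, for regularly varying tails and $p\asymp n$, their universal CLT holds exactly when $x^3P(|\xi|>x)\to0$ [8].

I know of no earlier limit theorem for $T$ under four or fewer moments, and no necessary moment condition for its CLT.

## 2. New results

Let $y_{hik}=z_{hik}^2-1$. We use three conditions.

- **(M$_\alpha$)** The variables $|z_{hik}|^\alpha$ are uniformly integrable over the whole sequence. For two fixed entry laws, this just says that the $\alpha$th moments are finite.
- **(L)** $\|\Delta\|^2=O(s)$. This covers the null hypothesis and the local alternatives.
- **(ND)** $\inf E|y_{hik}|>0$. This excludes entries that are asymptotically $\pm1$.

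Fix disjoint sets $I_h,J_h\subset\{1,\dots,n_h\}$ of size $q_h=\lfloor n_h/2\rfloor$. Define
$$\rho=E\Bigg(\sum_{g,h=1}^2\ \sum_{i\in I_g,\,j\in J_h}\ \sum_{k,l}\frac{(\gamma_{gk}^\top\gamma_{hl})^4}{q_g^2q_h^2}\,y_{gik}^2\,y_{hjl}^2\Bigg)^{1/2}.$$
This is finite under second moments alone.

**Theorem 1 (exact criterion).** Assume (M$_2$), (L) and (ND). Then
$$\frac{T-\|\Delta\|^2}{2s}\to N(0,1)\quad\text{in }d_W \tag{1}$$
if and only if $r\to\infty$ and $\rho=o(s)$.

Condition (ND) is needed only for the necessity of $r\to\infty$. Moreover, (M$_2$) and (L) imply $\hat\sigma_0/(2s)\to1$ in probability. Hence (1) gives $P(T>x\hat\sigma_0)=\Phi(-x+\|\Delta\|^2/(2s))+o(1)$, so the unmodified test has its usual level and local power.

**Corollary 2 (dimension replaces moments).** Let $2<\alpha\le4$, and assume (M$_\alpha$) and (L). If $r\to\infty$ and $r\ge c\,n^{(4-\alpha)/(\alpha-2)}$ for some $c>0$, then (1) holds.

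The next theorem shows that this exponent is optimal, and it settles the boundary case.

**Theorem 3 (exact tail condition).** Let $z_{hik}$ have the fixed law of $\xi_h$. Let $n$ run through all large integers, with $n_1\asymp n_2$ and $m_1=m_2=p\asymp n^\kappa$ for some $\kappa>0$. Assume (L), $\|\Gamma_h\|_{\rm op}\le C$, and $\operatorname{tr}(\Gamma_1^\top\Gamma_2)\ge cp$. (The last two conditions hold if $\Gamma_h=\Sigma_h^{1/2}$ has eigenvalues bounded away from $0$ and $\infty$.) Put
$$\alpha=2+\frac2{1+\kappa},\qquad\theta=\frac1{2+\kappa}.$$
Then $(T-\|\Delta\|^2)/\hat\sigma_0\to N(0,1)$ in distribution if and only if
$$\lim_{x\to\infty}x^\alpha\,P\big(|\xi_g\xi_h'|>x,\ \min(|\xi_g|,|\xi_h'|)>x^\theta\big)=0\quad\text{for all }g,h\in\{1,2\}. \tag{2}$$
Here $\xi_h'$ is a copy of $\xi_h$ independent of $\xi_g$. When (2) holds, so does (1).

No symmetry or regular variation is assumed. Finite $\alpha$th moments imply (2). Since $\theta<1/2$, condition (2) with $g=h$ implies
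$$x^\alpha P(|\xi_h|>x)\to0. \tag{3}$$
Thus **three moments suffice when $p\asymp n$**. In that regime, standardized Student $t_d$ entries satisfy the CLT exactly when $d>3$.

Neither (3) nor finiteness of the $\alpha$th moment is the exact condition. Suppose both laws satisfy $P(|\xi|>x)\asymp x^{-\alpha}(\log x)^{-\beta}$. Conditioning on $\xi'$ shows that the expression in (2) has order $(\log x)^{1-2\beta}$. So the CLT holds exactly when $\beta>1/2$, whereas (3) needs $\beta>0$ and the $\alpha$th moment needs $\beta>1$.

For general spectra and alternatives, the limit involves $\nu_{hk}=Ey_{hik}^2$. For symmetric $M$ define
$$\mathcal Q(M)=\sum_h\frac{\operatorname{tr}(M\Sigma_hM\Sigma_h)}{n_h}=\sum_h\frac1{n_h}\sum_{k,l}(\gamma_{hk}^\top M\gamma_{hl})^2,\qquad \tau^2=s^2+\mathcal Q(\Delta),$$
$$\mathcal C_\nu(M)=2\mathcal Q(M)+\sum_h\frac1{n_h}\sum_k(\nu_{hk}-2)(\gamma_{hk}^\top M\gamma_{hk})^2 .$$
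If $G$ is a centered Gaussian symmetric matrix with $E\langle G,M\rangle^2=\mathcal C(M)$, set
$$\Xi(\mathcal C)=\|G\|^2-E\|G\|^2+2\langle G,\Delta\rangle .$$
The variance used in [1, Theorem 1] is
$$\sigma_\nu^2=4\sum_{g,h}\frac{\operatorname{tr}^2(\Sigma_g\Sigma_h)}{n_gn_h}+4\,\mathcal C_\nu(\Delta).$$

**Theorem 4 (four moments, no other restriction).** Under (M$_4$),
$$d_W\big(T-\|\Delta\|^2,\ \Xi(\mathcal C_\nu)\big)=o(\tau).$$
If also $\inf\nu_{hk}>0$, then $\tau\asymp\sigma_\nu$, and $(T-\|\Delta\|^2)/\sigma_\nu\to N(0,1)$ in distribution if and only if $\lambda=o(\sigma_\nu)$.

Both statements remain true if independence of the coordinates within an observation is replaced by factorization of mixed moments up to order eight, with uniformly bounded eighth moments.

Theorem 4 therefore contains [1, Theorem 1], read with uniformly bounded moments, apart from the degenerate case of $\pm1$ entries. Theorems 1 and 3 are the main new results. They require independent coordinates and (L).

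## 3. Preliminaries

### Standard inequalities

Let $V_e$ be independent, centered, integrable vectors in a Hilbert space. Symmetrization and the Khintchine–Kahane inequality give the Marcinkiewicz–Zygmund inequality, with universal constants (see [11]):
$$E\Big\|\sum V_e\Big\|\asymp E\Big(\sum\|V_e\|^2\Big)^{1/2}. \tag{4}$$
For real $V_e$, expanding the fourth power gives
$$\Big\|\sum V_e\Big\|_4^2\le\sqrt3\sum\|V_e\|_4^2. \tag{5}$$
We also need a version of Bonami's lemma, with its usual proof [12, Ch. 9].

**Lemma 5.** Let $\zeta_1,\dots,\zeta_N$ be independent. Let $\mathcal V_j$ be a finite-dimensional space of centered functions of $\zeta_j$ on which $\|\cdot\|_4\le b\|\cdot\|_2$. Let $f$ be a linear combination of products of at most $d$ factors from distinct $\mathcal V_j$. With $L=\max(16,3b^4)$,
$$Ef^4\le L^d(Ef^2)^2,\qquad P(|f|\ge\|f\|_2/2)\ge L^{-d}/2 .$$

*Proof.* We use induction on $N$. Write $f=f_0+f_1$ with $f_1=\sum_ag_a\phi_a$, where $(\phi_a)$ is an orthonormal basis of $\mathcal V_N$ and $f_0,g_a$ do not involve $\zeta_N$. Put $v=\sum g_a^2$. By induction, $\|v\|_2\le L^{(d-1)/2}\|f_1\|_2^2$. Since $Ef_0^3f_1=0$,
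$$Ef^4\le Ef_0^4+8Ef_0^2f_1^2+3Ef_1^4\le\|f_0\|_4^4+8\|f_0\|_4^2\|v\|_2+3b^4\|v\|_2^2\le L^d\|f\|_2^4 .$$
The second claim follows from the Paley–Zygmund inequality. ∎

### Operator bounds

We identify quadratic forms with operators on the space of symmetric matrices. Let $\mathcal D$ be the part of $\mathcal Q$ with $k=l$. The map $M\mapsto AMA^\top$ on this space has trace $(\operatorname{tr}^2A+\operatorname{tr}A^2)/2$. Also $\sum_{k,l}(\gamma_{hk}^\top\gamma_{hl})^4\le\|\Sigma_h\|_{\rm op}^2\|\Sigma_h\|^2$. These facts and Cauchy–Schwarz give
$$\begin{gathered}\lambda/2\le\|\mathcal Q\|_{\rm op}\le\lambda\le s,\qquad\operatorname{tr}\mathcal Q^2\le s^2,\qquad \operatorname{tr}\mathcal D^2\le\lambda s,\\ \operatorname{tr}\mathcal Q^2=\sum_{g,h}\frac{\operatorname{tr}^2(\Sigma_g\Sigma_h)}{2n_gn_h}+O(\lambda s).\end{gathered} \tag{6}$$

For a random symmetric matrix $Y$, let $[Y]$ be the least $c$ such that $E\langle Y,M\rangle^2\le c^2\mathcal Q(M)$ for all $M$. For independent $Y,Y'$,
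$$\|\langle Y,Y'\rangle\|_2\le[Y][Y']\,s,\qquad\|\langle Y,\Delta\rangle\|_2\le[Y]\,\mathcal Q(\Delta)^{1/2}. \tag{7}$$

Let $\Lambda=\max_h\|\Sigma_h\|$. Under (L) we have $\|\Delta\|=o(\Lambda)$, and hence
$$\operatorname{tr}(\Sigma_g\Sigma_h)\sim\Lambda^2,\quad\mathcal Q(\Delta)=O(\lambda s),\quad\tau\asymp s\asymp\Lambda^2/n,\quad r\to\infty\iff\lambda=o(s). \tag{8}$$

### Decomposition

By translation invariance, take $\mu_h=0$. Write $W_{hi}=X_{hi}X_{hi}^\top-\Sigma_h=O_{hi}+D_{hi}$, where
$$O_{hi}=\sum_{k\ne l}z_{hik}z_{hil}\gamma_{hk}\gamma_{hl}^\top,\qquad D_{hi}=\sum_ky_{hik}\gamma_{hk}\gamma_{hk}^\top .$$
The part $O$ always has finite variance. Only $D$ can have infinite variance.

For an array $Y=(Y_{hi})$, let $\bar Y$ be the mean of its first sample minus the mean of its second. Define $Y_I$ and $Y_J$ in the same way, using only the rows in $I_h$ or in $J_h$. Put
$$B(Y,Y')=\sum_{(g,i)\ne(h,j)}c_{gh}\langle Y_{gi},Y'_{hj}\rangle,\qquad U(Y)=B(Y,Y)+2\langle\bar Y,\Delta\rangle,$$
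where $c_{hh}=1/(n_h(n_h-1))$ and $c_{12}=c_{21}=-1/(n_1n_2)$.

The form $B(Y,Y')$ is the average of $\langle Y_I,Y'_J\rangle$ over all choices of the sets $I_h,J_h$. All our arrays have i.i.d. rows within each sample, so
$$\|B(Y,Y')\|_q\le\|\langle Y_I,Y'_J\rangle\|_q\qquad(q\ge1). \tag{9}$$

### Truncation by conditioning

Fix a large $K$. Erase each entry $z$ with $|z|>K$, and also erase each entry independently with probability $1/K$. Let $\mathcal G_K$ be generated by the erasure pattern and the surviving values. Put $u=E(z\mid\mathcal G_K)$ and $w=E(y\mid\mathcal G_K)$.

Erasure has probability at least $1/K$, so $|u|\le K$ and $|w|\le K^2$. Below, $\varepsilon_K$ denotes quantities that tend to 0 as $K\to\infty$, uniformly along the sequence. Under (M$_2$), $\|z-u\|_2+\|y-w\|_1\le\varepsilon_K$. Under (M$_4$), also $\|y-w\|_2\le\varepsilon_K$.

Define $W^K=O^K+D^K$ by replacing $(z,y)$ with $(u,w)$. Each monomial of $U(W)$ is a product of functions of distinct entries. Therefore
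$$U(W^K)=E\big(U(W)\mid\mathcal G_K\big). \tag{10}$$
Terms indexed by different pairs $\{k,l\}$ are orthogonal, which gives
$$[O_I]+[O^K_I]\le C,\qquad[O_I-O_I^K]\le\varepsilon_K,\qquad E\langle D_I^K,M\rangle^2\le C_K\mathcal D(M). \tag{11}$$
Under (M$_4$), the first two bounds also hold with $W$ in place of $O$. The same bounds hold for the full-sample means.

**Lemma 6.** (a) Under (M$_4$), or under (M$_2$) and (L), $E\big|T-\|\Delta\|^2-U(W)\big|=o(\tau)$.

(b) Under (M$_2$), $A_h/\|\Sigma_h\|^2\to1$ in $L^1$.

*Proof.* The sample covariance of the rows in $I_h$ is
$$S_{h,I}=\Sigma_h+\frac1{q_h}\sum_{i\in I_h}W_{hi}-N_{h,I},\qquad N_{h,I}=\frac1{q_h(q_h-1)}\sum_{i\ne j\in I_h}X_{hi}X_{hj}^\top,$$
and
$$E\langle N_{h,I},M\rangle^2=\frac{2\operatorname{tr}(M\Sigma_hM\Sigma_h)}{q_h(q_h-1)}. \tag{12}$$

(a) Put $N_I=N_{1,I}-N_{2,I}$, so that $[N_I]\le Cn^{-1/2}$. The statistic $T$ is the average over splits of $\langle\Delta+W_I-N_I,\ \Delta+W_J-N_J\rangle$. The terms without $N$ average to $\|\Delta\|^2+U(W)$. Under (M$_4$), (7) bounds the other terms by $Cn^{-1/2}\tau$.

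Under (M$_2$) and (L), (7) bounds them by $C_Kn^{-1/2}\tau$, except for $\langle N_I,D_J-D_J^K\rangle$ and its mirror image. By (12) and (8),
$$E|\langle N_I,D_J-D_J^K\rangle|\le\varepsilon_K\sum_{h,k}\|\gamma_{hk}^\top N_I\gamma_{hk}\|_2\le C\varepsilon_K\sum_{g,h}\frac{\operatorname{tr}(\Sigma_g\Sigma_h)}{n_g}\le C\varepsilon_Ks .$$
Let $n\to\infty$ and then $K\to\infty$.

(b) For $M\succeq0$ we have $\operatorname{tr}(M\Sigma_hM\Sigma_h)\le\operatorname{tr}^2(M\Sigma_h)$. Bound the contributions of $O$, $D^K$ and $N$ in $L^2$, and that of $D-D^K$ in $L^1$. This gives
$$E|\langle S_{h,I}-\Sigma_h,M\rangle|\le(C_Kn^{-1/2}+\varepsilon_K)\operatorname{tr}(M\Sigma_h).$$
Apply this with $M=S_{h,J}$, conditionally, and with $M=\Sigma_h$. It follows that $\langle S_{h,I},S_{h,J}\rangle/\|\Sigma_h\|^2\to1$ in $L^1$. Finally, $A_h$ is the average of $\langle S_{h,I},S_{h,J}\rangle$ over splits. ∎

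Part (b) and (8) prove the statement about $\hat\sigma_0$ in Theorem 1.

## 4. Gaussian approximation and proof of Theorem 4

The next lemma uses Lindeberg replacement, as in [3, 5].

**Lemma 7.** Let $Y_{hi}$ be independent centered symmetric matrices, identically distributed within each sample. Suppose $\|\langle Y_{hi},M\rangle\|_4^2\le b\operatorname{tr}(M\Sigma_hM\Sigma_h)$ for all $M$. Put $\mathcal C_Y(M)=E\langle\bar Y,M\rangle^2$. Then
$$d_W\big(U(Y),\Xi(\mathcal C_Y)\big)\le C_b\,\tau n^{-1/6}.$$

*Proof.* Replace the $Y_{hi}$ one at a time by independent centered Gaussian matrices $G_{hi}$ with the same covariances. These satisfy the hypothesis with $\sqrt3b$.

At each step, $U=U_0+n_h^{-1}\langle Y_{hi},L\pm2\Delta\rangle$, where $U_0$ and $L$ are independent of $Y_{hi}$ and $G_{hi}$. The matrix $L$ is a sum of the other rows, with weights $O(1/n_g)$ in sample $g$. By (5), $\|\langle L,M\rangle\|_4^2\le C_b\mathcal Q(M)$. Expanding in an eigenbasis of $\mathcal Q$ gives $\|\mathcal Q(L)\|_2\le C_b\operatorname{tr}\mathcal Q^2\le C_bs^2$. Hence
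$$\|n_h^{-1}\langle Y_{hi},L\pm2\Delta\rangle\|_4\le C_bn_h^{-1/2}\tau,$$
and the same holds for $G_{hi}$.

Convolve a 1-Lipschitz test function with $N(0,\eta^2)$. This changes it by at most $\eta$ and makes its third derivative $O(\eta^{-2})$. Taylor's formula gives $d_W(U(Y),U(G))\le2\eta+C_b\eta^{-2}\tau^3n^{-1/2}$. Take $\eta=\tau n^{-1/6}$.

Finally, with $\bar G_h$ the mean of sample $h$,
$$U(G)=\|\bar G\|^2+2\langle\bar G,\Delta\rangle-\sum_hc_{hh}\sum_i\|G_{hi}-\bar G_h\|^2 .$$
The last double sum has mean $E\|\bar G\|^2$ and variance at most $C_bs^2/n$. ∎

Lemma 5 (for $O^K$) and (5) (for $D^K$) show that Lemma 7 applies to $O^K$ and $W^K$ for each fixed large $K$.

**Lemma 8.** Under (M$_4$), $d_W(U(W),\Xi(\mathcal C_\nu))=o(\tau)$. Under (M$_2$), $d_W(U(O),\Xi(\mathcal C_0))=o(\tau)$.

*Proof.* By (7), (9) and (11), $\|U(W)-U(W^K)\|_2\le C\varepsilon_K\tau$. Lemma 7 compares $U(W^K)$ with $\Xi(\mathcal C_{W^K})$. It remains to compare the two Gaussian forms.

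With independent standard normals $\zeta$, take
$$G=\sum_hn_h^{-1/2}\Big\{\sum_{k<l}\zeta_{hkl}(\gamma_{hk}\gamma_{hl}^\top+\gamma_{hl}\gamma_{hk}^\top)+\sum_k\nu_{hk}^{1/2}\zeta_{hk}\gamma_{hk}\gamma_{hk}^\top\Big\}.$$
Define $G^K$ by multiplying $\zeta_{hkl}$ by $\|u_{h1k}\|_2\|u_{h1l}\|_2$ and replacing $\nu_{hk}^{1/2}$ with $\|w_{h1k}\|_2$. These matrices have covariances $\mathcal C_\nu$ and $\mathcal C_{W^K}$. They satisfy $[G-G^K]\le C\varepsilon_K$ and $[G+G^K]\le C$.

The bound $\operatorname{Var}(\zeta^\top A\zeta)\le2\|A\|^2$ gives $\operatorname{Var}\langle G-G^K,G+G^K\rangle\le C\varepsilon_K^2s^2$. So the two forms $\Xi$ differ by at most $C\varepsilon_K\tau$ in $L^2$. Let $n\to\infty$ and then $K\to\infty$.

For the second statement, repeat the argument with $y$, $w$ and $\nu$ replaced by zero. ∎

Let $\mathcal C$ have eigenvalues $c_1\ge c_2\ge\cdots$, and let $\delta_j$ be the coordinates of $\Delta$ in its eigenbasis. Then $\Xi(\mathcal C)$ has the law of $\sum_j\{c_j(\zeta_j^2-1)+2c_j^{1/2}\delta_j\zeta_j\}$. For $m\ge2$, its $m$th cumulant is $2^{m-1}(m-1)!\sum_j(c_j^m+mc_j^{m-1}\delta_j^2)$. Hence
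$$\operatorname{cum}_m\le C_mc_1^{m-2}\operatorname{Var}\Xi,\qquad\operatorname{cum}_4\ge48c_1^4. \tag{13}$$
For bounded $\nu$, (6) gives
$$\operatorname{Var}\Xi(\mathcal C_\nu)=2\operatorname{tr}\mathcal C_\nu^2+4\mathcal C_\nu(\Delta)=\sigma_\nu^2+O(s\sqrt{\lambda s}). \tag{14}$$

**Proof of Theorem 4.** Lemmas 6 and 8 give the approximation.

If $\inf\nu_{hk}>0$, then $c\mathcal Q\preceq\mathcal C_\nu\preceq C\mathcal Q$. So $\sigma_\nu\asymp\tau$ and $c_1\asymp\lambda$. By (13), each cumulant of $\Xi/\sigma_\nu$ is bounded along the sequence. Weak convergence to $N(0,1)$ is therefore equivalent to convergence of all cumulants. By (13) and (14), this holds exactly when $\lambda=o(\sigma_\nu)$.

Under moment factorization, the second and fourth moments of $\langle W_{hi},M\rangle$ equal their values for independent coordinates. With bounded eighth moments, Lemma 5 and (5) then let us apply Lemma 7 to $W$ itself. The proof of Lemma 6(a) under (M$_4$) used only $[W_I]\le C$, so it is unchanged. ∎

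Now put $H=B(O,O)$. Under (M$_2$), (L) and $r\to\infty$, Lemma 8 and (7), (8), (13), (14) give
$$\|U(O)-H\|_2=o(s),\qquad H/(2s)\to N(0,1)\ \text{ in }d_W. \tag{15}$$
It remains to decide when
$$F=U(W)-U(O)=2\langle\bar D,\Delta\rangle+B(D,D)+2B(D,O) \tag{16}$$
is negligible, and to show that the CLT forces it to be negligible.

## 5. Proofs of Theorem 1 and Corollary 2

Apply (4) to the entries in the rows $I$, and then to those in the rows $J$. This gives
$$E|\langle D_I,D_J\rangle|\asymp\rho. \tag{17}$$

### Sufficiency

We show that $\rho$ controls all three terms in (16). Fix $M$, and put $\epsilon_I=\operatorname{sign}\langle D_I,M\rangle$ and $\epsilon_J=\operatorname{sign}\langle D_J,M\rangle$. Since $D_I$ and $D_J$ are i.i.d.,
$$\|E(\epsilon_ID_I)\|^2=E\big(\epsilon_I\epsilon_J\langle D_I,D_J\rangle\big)\le C\rho .$$
Therefore
$$E|\langle D_I,M\rangle|=\langle E(\epsilon_ID_I),M\rangle\le C\sqrt\rho\,\|M\|. \tag{18}$$
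Averaging over splits gives the same bound for $\bar D$.

The matrix $D_I$ is a sum of independent centered multiples of matrices $\gamma\gamma^\top$. For these, $\|\Sigma_g^{1/2}\gamma\gamma^\top\Sigma_g^{1/2}\|=\langle\gamma\gamma^\top,\Sigma_g\rangle$. Applying (4) to both sides below gives
$$E\|\Sigma_g^{1/2}D_I\Sigma_g^{1/2}\|\asymp E|\langle D_I,\Sigma_g\rangle| .$$
Condition on $D_I$, and use (11) and (18):
$$E|\langle D_I,O_J\rangle|\le C\,E\,\mathcal Q(D_I)^{1/2}\le C\sqrt\rho\sum_gn_g^{-1/2}\|\Sigma_g\|\le C\sqrt{\rho s}.$$
By (9) and (L), $E|F|\le C(\rho+\sqrt{\rho s})$. If $\rho=o(s)$ and $r\to\infty$, then (15) and Lemma 6 prove (1).

### Necessity of $r\to\infty$

Assume (1). By Lemma 6, $V=U(W)/(2s)\to N(0,1)$ in $d_W$. By (ND), we can fix $K$ so large that all $\|u\|_2$ and $\|w\|_2$ are bounded below. Then $\mathcal C_{W^K}\succeq c\mathcal Q$, so its top eigenvalue satisfies $c_1\ge c\lambda/2$.

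Apply Jensen's inequality to (10), and again to $E(\Xi\mid\zeta_1^2)=c_1(\zeta_1^2-1)$. With Lemma 7, this gives, for every $x>0$,
$$\limsup E\Big(\frac{c_1}{2s}(\zeta_1^2-1)-x\Big)_+\le\lim E(V-x)_+=E(\zeta_1-x)_+ .$$
If $c_1/s$ stayed bounded below along a subsequence, this would fail for large $x$, because chi-square tails are heavier than normal tails. Hence $\lambda=o(s)$, and $r\to\infty$ by (8).

### Necessity of $\rho=o(s)$

Assume (1) and $r\to\infty$. By (6) and (11),
$$E\langle D_I^K,D_J^K+2O_J^K\rangle^2\le C_K\operatorname{tr}(\mathcal D\mathcal Q)\le C_Ks\sqrt{\lambda s}=o(s^2).$$
With (7)–(9), this shows that $\|U(W^K)-H\|_2\le C\varepsilon_Ks+o(s)$ for each $K$. Let $K\to\infty$ slowly enough along the sequence. Then $V'=E(V\mid\mathcal G_K)$ satisfies $\|V'-H/(2s)\|_1\to0$. So both $V$ and $V'$ converge to $N(0,1)$ in $d_W$.

The function $\phi(x)=\sqrt{1+x^2}$ is Lipschitz, so
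$$E\{\phi(V)-\phi(V')-\phi'(V')(V-V')\}=E\phi(V)-E\phi(V')\to0 .$$
By strict convexity, the integrand is nonnegative, and it is bounded away from zero on compact sets that avoid the diagonal. Tightness gives $V-V'\to0$ in probability, and uniform integrability gives convergence in $L^1$. Thus $E|F|=o(s)$.

We isolate $B(D,D)$ by Kwapień's device for extracting homogeneous parts (see [11]). Call the three terms in (16) $F_1,F_2,F_3$. Each monomial of $F_j$ is a product of centered functions of $j$ distinct entries. Reveal each entry independently with probability $t$, take the conditional expectation of $F$, and average over the revealed set. This shows
$$\|tF_1+t^2F_2+t^3F_3\|_1\le\|F\|_1\qquad(0\le t\le1).$$
Three distinct positive values of $t$ give $\|F_2\|_1\le C\|F\|_1$.

For a set $\mathcal A$ of rows, let $E_{\mathcal A}$ denote conditional expectation given those rows. Then
$$(E_{I_g\cup J_h}-E_{I_g}-E_{J_h})F_2=2c_{gh}\sum_{i\in I_g,\,j\in J_h}\langle D_{gi},D_{hj}\rangle .$$
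Since $|c_{gh}|\asymp1/(q_gq_h)$, summing over $g,h$ gives $E|\langle D_I,D_J\rangle|\le C\|F_2\|_1=o(s)$. By (17), $\rho=o(s)$. This proves Theorem 1. ∎

### Proof of Corollary 2

Write $\rho=E(\sum_{e,f}d_{ef}^2y_e^2y_f^2)^{1/2}$, where $e=(g,i,k)$, $f=(h,j,l)$ and $d_{ef}=(\gamma_{gk}^\top\gamma_{hl})^2/(q_gq_h)$. We have $(\gamma_{gk}^\top\gamma_{hl})^2\le\Lambda^2/r$ and $\sum_{k,l}(\gamma_{gk}^\top\gamma_{hl})^2\le\Lambda^2$. So (8) gives
$$\sum_{e,f}d_{ef}^{\,b}\le Cs^bn^{2-b}r^{1-b}\qquad(1\le b\le2).$$
Put $a=\alpha/2$. Split the sum according to whether $|y_ey_f|\le K$. On the remaining part, bound the $\ell^2$ norm by the $\ell^a$ norm and use Jensen's inequality:
$$\frac\rho s\le\frac{CK}{\sqrt r}+C\Big(n^{2-a}r^{1-a}\sup_{e,f}E\big[|y_ey_f|^a;\,|y_ey_f|>K\big]\Big)^{1/a}.$$
By hypothesis, $n^{2-a}r^{1-a}=O(1)$. By independence and (M$_\alpha$), the supremum is $\varepsilon_K$. Hence $\rho=o(s)$. ∎

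## 6. Proof of Theorem 3

By Cauchy–Schwarz, the hypotheses give $\operatorname{tr}(\Gamma_g^\top\Gamma_h)\ge c'p$ for all $g,h$. Hence $r\asymp p$ and $s\asymp p/n$, and (15) holds. By Lemma 6, the CLT in the theorem is equivalent to weak convergence of $V=U(W)/(2s)$ to $N(0,1)$.

For given $g,h$, write $\omega_{kl}=\gamma_{gk}^\top\gamma_{hl}$. The row and column sums of $(\omega_{kl}^2)$ and $(\omega_{kl}^4)$ are bounded.

### Sufficiency

Assume (2). Put $a=\alpha/2\in(1,2)$, $t=np$ and $v=t^\theta$. Then $t^a\asymp n^2p$ and $v^a\asymp n$. For each entry let $R=\max(z^2,1)\ge|y|$. By Theorem 1, it suffices to prove, for each $g,h$,
$$E\Big(\sum_{i\in I_g,\,j\in J_h}\sum_{k,l}\omega_{kl}^4R_{gik}^2R_{hjl}^2\Big)^{1/2}=o(t). \tag{19}$$

*Terms with a small factor.* By (3), $P(R>x)=o(x^{-a})$. Integrating,
$$E[R^2;R\le x]=o(x^{2-a}),\qquad E[R;R>x]=o(x^{1-a}).$$
Truncating at $x=(np)^{1/a}$ gives $E(\sum_{i,k}R_{gik}^2)^{1/2}=o((np)^{1/a})$. By Jensen's inequality over the rows $J_h$, the terms of (19) with $R_{hjl}\le v$ contribute at most
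$$C\big(nE[R_{h11}^2;R_{h11}\le v]\big)^{1/2}\,E\Big(\sum_{i,k}R_{gik}^2\Big)^{1/2}=o\big(n^{1/a}(np)^{1/a}\big)=o(t).$$
The same holds for the terms with $R_{gik}\le v$.

*Terms with two large factors.* Let $R,R'$ be independent, from samples $g$ and $h$. Put $\Pi=RR'\,1\{\min(R,R')>v\}$ and
$$\psi(x)=x^aP\big(RR'>x,\ \min(R,R')>x^\theta\big).$$
By (2), $\psi$ is bounded and tends to zero.

For $x\le t$ we have $P(\Pi>x)\le x^{-a}\psi(x)$. So $E[\Pi^2;\Pi\le t]=o(t^{2-a})$.

For $x>t$ we must add the event $\{RR'>x,\ v<R'\le x^\theta\}$ and its mirror image. Conditioning on $R'$ bounds its probability by
$$o(1)\,x^{-a}E[R'^a;\,v<R'\le x^\theta]\le o(1)\,x^{-a}\big(1+\log(x/t)\big),$$
uniformly in $x>t$. Integrating gives $E[\Pi;\Pi>t]=o(t^{1-a})$.

The contribution of these terms to (19) is therefore at most
$$C\big(n^2p\,E[\Pi^2;\Pi\le t]\big)^{1/2}+Cn^2p\,E[\Pi;\Pi>t]=o(t).$$

### Necessity

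Now assume only that $V\to N(0,1)$ weakly.

**Step 1: $F=o_P(s)$.** Fix a large $K$. Let $\mathcal H$ be generated by the positions and values of the entries with $|z|>K$. Given $\mathcal H$, the other entries are independent, and each has one of two fixed bounded laws. So Lemma 5 applies conditionally to $V$, with $d=4$, with $\mathcal V_j$ spanned by the centered versions of $z$ and $z^2$, and with constants independent of $n$.

Put $Q=E(V^2\mid\mathcal H)$. The lower bound in Lemma 5 gives $P(Q>L)\le C_KP(|V|>\sqrt L/2)$, so $Q$ is tight. On $\Omega_L=\{Q\le L\}$, the upper bound gives $E[V^4;\Omega_L]\le C_KL^2$. Weak convergence then implies
$$\limsup E[V^2;\Omega_L]\le1. \tag{20}$$

Let $\tilde z=\{z-E(z\mid|z|\le K)\}1\{|z|\le K\}$, and let $\tilde H$ be $H/(2s)$ evaluated at the entries $\tilde z$. As in (11), $\|\tilde H-H/(2s)\|_2\le\varepsilon_K$. By (15), $\liminf\|\tilde H\|_2\ge1-\varepsilon_K$. By Lemma 5, $\|\tilde H\|_4\le C_K$.

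Each $z-\tilde z$ is $\mathcal H$-measurable. So, given $\mathcal H$, the variable $V-\tilde H$ is a sum of functions of at most three entries each. In contrast, $\tilde H$ is a sum of products of four distinct conditionally centered entries. The two are therefore conditionally orthogonal. With (20),
$$\limsup E[(V-\tilde H)^2;\Omega_L]\le1-(1-\varepsilon_K)^2+C_K\sup_nP(\Omega_L^c)^{1/2}.$$
Let $L\to\infty$ and then $K\to\infty$. This shows that $V-H/(2s)\to0$ in probability. By (15), $F=o_P(s)$.

**Step 2: mixed differences of $F$ are small.** Take an independent copy $z'$ of the whole array, and independent random signs $\epsilon_e$. Evaluate $F$ using $z_e$ if $\epsilon_e=1$ and $z'_e$ otherwise. The law of $F$ is unchanged.

Given $z$ and $z'$, the result is a multilinear polynomial of degree at most 3 in the signs. By Lemma 5 and Step 1, its conditional $L^2$ norm is $o_P(s)$. Hence its largest coefficient in absolute value is $o_P(s)$.

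Fix $g,h$. Consider $e=(g,i,k)$ and $f=(h,j,k)$ with $i\in I_g$ and $j\in J_h$. Write $\delta z=(z-z')/2$, $\delta y=(z^2-z'^2)/2$ and $\bar z=(z+z')/2$. By (16), the coefficient of $\epsilon_e\epsilon_f$ is
$$2c_{gh}\,\omega_{kk}\big(\omega_{kk}\,\delta y_e\,\delta y_f+2\,\delta y_e\,\delta z_f\,\eta_f+2\,\delta y_f\,\delta z_e\,\eta_e\big), \tag{21}$$
where $\eta_f=\sum_{l\ne k}\omega_{kl}\bar z_{hjl}$ and $\eta_e=\sum_{l\ne k}\omega_{lk}\bar z_{gil}$.

**Step 3: no column contains a large pair.** Let $x\to\infty$, and take $n=\lceil x^{2/(1+\kappa)}\rceil$. Then
$$x^2\asymp np,\qquad x^\alpha\asymp n^2p,\qquad x^{\alpha\theta}\asymp n .$$
Since $\sum_k\omega_{kk}\ge c'p$ and $|\omega_{kk}|\le C$, there is a set $\mathcal K$ of $N\asymp p$ indices on which $\omega_{kk}\ge c'/2$.

For $k\in\mathcal K$, let $e$ and $f$ be the first positions that maximize $|z|$ in column $k$, over the rows $I_g$ and $J_h$ respectively. Define
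$$E_k=\{|z_ez_f|>x,\ \min(|z_e|,|z_f|)>x^\theta\}.$$
These events are independent and have a common probability $\pi$.

Given column $k$ of $z$, the variables $z'_e,z'_f,\eta_e,\eta_f$ have bounded second moments. Let $E_k^*\subset E_k$ be the event that all four are also at most $L$ in absolute value. For a large constant $L$, we have $P(E_k^*)\ge\pi/2$.

On $E_k^*$, the bracket in (21) equals $\omega_{kk}z_e^2z_f^2(1/4+o(1))$, uniformly. So (21) is at least $cx^2/n^2\asymp s$ in absolute value. By Step 2, $P(\bigcup_kE_k^*)\to0$. The second moment method gives
$$P\Big(\bigcup_kE_k^*\Big)\ge\frac{(N\pi/2)^2}{N\pi+(N\pi)^2}.$$
Hence $p\pi\to0$.

**Step 4: the tail condition.** First take $g=h$. Since $\theta<1/2$,
$$\pi\ge c\min\{1,\ nP(|\xi_h|>\sqrt x)\}^2 .$$
As $p\pi\to0$, we get $x^\alpha P(|\xi_h|>\sqrt x)^2\to0$, which is (3). It follows that $nP(|\xi_h|>x^\theta)\to0$ for both $h$.

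Now take any $g,h$. Consider the event that exactly one entry of column $k$ in $I_g$, and exactly one in $J_h$, exceeds $x^\theta$ in absolute value, and that the absolute value of their product exceeds $x$. Summing over the $q_gq_h$ possible positions gives
$$\pi\ge(1-o(1))\,q_gq_h\,P\big(|\xi_g\xi'_h|>x,\ \min(|\xi_g|,|\xi'_h|)>x^\theta\big).$$
Since $p\pi\to0$ and $pq_gq_h\asymp x^\alpha$, condition (2) follows. ∎
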